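# How much communication does a particle filter need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, under the standard mixing assumption, how little the particles of a particle filter can interact if the filter is to remain accurate for all time. Suppose each particle has at most $d$ offspring per step. For data drawn from the model, time-uniform consistency is achievable when $\log d$ exceeds the mutual information rate between signal and observations. When $\log d$ is below this rate, it is impossible for every unbiased resampling rule. For an arbitrary fixed data sequence we find the exact exponent of the optimal error, which is governed by Rényi information rates. On a prescribed network, the Monte Carlo rate is decided by collisions of random walks and does not require a spectral gap. With boundedly many particles per node it is attainable on a three-dimensional torus but not on a two-dimensional one. Finally, we find the exact order of the error of the local exchange particle filter, answering a question of Heine, Whiteley and Cemgil.

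## 1. Introduction

Resampling keeps a particle filter stable in time, but it makes all $N$ particles interact. Whiteley, Lee and Heine [17] introduced $\alpha$-SMC, in which a stochastic matrix $\alpha$ limits the interaction, in order to ask:

> To what extent can the degree of interaction between particles be reduced, whilst ensuring provable stability of the algorithm?

The best previous answers that we know of are the following. Here $\delta$ bounds the ratio of any two values of a likelihood.

* Stability holds if the effective sample size is kept of order $N$. This can be enforced adaptively, with no a priori bound on the degree [17].
* Butterfly resampling on $m$ processors has time-uniform mean squared error $O(\log m/N)$. It uses $\log_2 m$ rounds of communication per step [12].
* Sen [16] obtained error $O(1/N)$ with bounded degree, provided the norm of $\alpha$ on mean-zero vectors is below $1/\delta$. For random regular graphs this requires degree about $4\delta^2$. The same paper conjectures a similar result for randomly relabelled graphs.
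* The local exchange filter of [1], with a fixed number of particles per processor, can fail to converge uniformly at the Monte Carlo rate [11]. Uniform convergence was proved in [15] under an unverified hypothesis on the weights. Whether it holds at any slower rate is posed as an open question in [12, §1.1].

Theorems 1 and 2 below answer the question of [17] with matching upper and lower bounds. The lower bounds cover every unbiased resampling rule, including adaptive ones. Theorem 3 treats prescribed networks, and Theorem 4 answers the question of [12] in the negative.

**Sources of ideas.** The weights of $\alpha$-SMC resemble partition functions of directed polymers, and we borrow from that subject:

* the moment recursion and thresholds on trees [9, 13];
* the role of transience [3, 7];
* the link between free energy and overlap [5];
* coarse-grained fractional moments [6, 14].

Colliding walks also appear in the asymptotic variance formula of [11]. Theorem 1 is a sequential counterpart of the importance sampling threshold of Chatterjee and Diaconis [4]. The additional difficulty here is that $N$ is finite while time is unbounded. The normalising constant then degenerates, and the particles generate their own environment.

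## 2. Results

### Model and algorithms

State and observation spaces are standard Borel. The signal $(X_t)$ has initial law $\pi_0$ and transition kernels $K_t$. Let $g_t(x)>0$ be the likelihood of the observation $Y_t$, and let $\pi_t$ be the law of $X_t$ given $Y_0,\dots,Y_{t-1}$. The data are fixed unless stated otherwise. Throughout we make the assumption of [12, 17], which is implied by that of [16]: for some $\delta,\varepsilon>1$ and all $t,x,x'$,
$$g_t(x)\le\delta g_t(x'),\qquad K_t(x,\cdot)\le\varepsilon K_t(x',\cdot).\tag{1}$$
Put $\kappa=\delta\varepsilon$. We rescale $g_t$ so that $\pi_t(g_t)=1$. This changes no algorithm and gives $\delta^{-1}\le g_t\le\delta$.

A particle filter outputs $\hat\pi_t=\sum_{i=1}^Nw_t^i\delta_{X_t^i}$. It starts from independent $X_0^i\sim\pi_0$ with $w_0^i=1/N$. Let $\mathcal F_t$ be its history up to time $t$. At each step it chooses ancestors $a(1),\dots,a(N)$ and a probability vector $w_{t+1}$ by any randomised rule that is unbiased:
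$$E\Big[\sum_{i:a(i)=j}w_{t+1}^i\,\Big|\,\mathcal F_t\Big]=\frac{w_t^jg_t(X_t^j)}{\hat\pi_t(g_t)}.\tag{2}$$
It then draws $X_{t+1}^i\sim K_{t+1}(X_t^{a(i)},\cdot)$. For an integer $d\ge2$, we call the filter **$d$-ary** if no $j$ is ever chosen more than $d$ times in one step. The rule may depend on the whole particle system.

**$\alpha$-SMC** with doubly stochastic matrices $\alpha_t$ sets
$$w_{t+1}^i=\sum_j\alpha_t^{ij}w_t^jg_t(X_t^j)/\hat\pi_t(g_t).$$
It draws the $a(i)$ independently, with probabilities proportional to the terms of this sum. The common denominator is needed only to read off the output. The filter is $d$-ary if each column of $\alpha_t$ has at most $d$ nonzero entries. We use two **reference schemes**.

* **(R) Random relabelling.** Fix any matrix $A$ with $d$ entries $1/d$ in each row and column and zeros elsewhere. Let $\alpha_t=\Pi_tA\Pi_t^{-1}$, with independent uniform permutation matrices $\Pi_t$.
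* **(F) Fixed wiring.** Take $(d+1)$-regular graphs whose girth tends to infinity and whose random walks have all nontrivial eigenvalues in $[-\lambda_0,\lambda_0]$, where $\lambda_0<1$. Put one particle on each directed edge. The row of $\alpha$ for $x\to y$ has entries $1/d$ at the edges $z\to x$ with $z\ne y$.

Graphs as in (F) exist for every $d\ge2$. A random regular graph has the spectral property with probability tending to one [10], and has girth above any fixed bound with probability bounded below [2].

Define
$$\mathrm{MSE}_t=\sup_{|\varphi|\le1}E(\hat\pi_t\varphi-\pi_t\varphi)^2,\qquad \mathcal E=\sup_t\mathrm{MSE}_t,\qquad Z_{s,t}=\prod_{u=s}^{t-1}\hat\pi_u(g_u).$$
Thus $Z_{0,t}$ is the estimated marginal likelihood divided by the true one. Positive constants $c,C$ never depend on $N$ or on time. In lower bounds they do not depend on the filter.

### The minimal amount of interaction

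**Theorem 1.** Let the data be drawn from a time-homogeneous model that satisfies (1) for every observation value. Then the mutual information rate $I=\lim_n n^{-1}I(X_{0:n-1};Y_{0:n-1})$ exists. With expectations taken also over the data:

(a) If $\log d>I$, both reference schemes satisfy $\sup_tE\,\mathrm{MSE}_t\le CN^{-c}$.

(b) If $\log d<I$, every $d$-ary filter, with any number of particles, satisfies
$$\liminf_{n\to\infty}\frac1n\sum_{t<n}E\,\mathrm{MSE}_t\ge c,\qquad \limsup_{n\to\infty}\frac1nE\log Z_{0,n}\le-c.$$

Suppose each processor holds one particle. In $r$ rounds of pairwise exchange a particle reaches at most $2^r$ processors. Conversely, scheme (R) with $A$ averaging over blocks of size $2^r$ runs in $r$ rounds by recursive doubling. So the threshold is **one round of pairwise communication per bit of information in an observation**, whatever the value of $N$.

For fixed data we obtain the exact error exponent. Run the signal from $X_s\sim\pi_s$ and put
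$$\Lambda_{s,t}(p)=\log E\prod_{u=s}^{t-1}g_u(X_u)^p,\qquad D_p(s,t)=\frac{\Lambda_{s,t}(p)}{p-1},\qquad D_1(s,t)=\Lambda_{s,t}'(1).$$
Then $D_p(s,t)$ is the Rényi divergence of order $p$ of the posterior from the prior over the window $[s,t)$, and $D_1$ is the Kullback–Leibler divergence. The rate over the worst windows is
$$I_p=\limsup_{n\to\infty}\ \sup_s\frac{D_p(s,s+n)}n.$$

**Theorem 2.** Fix any data sequence.

(a) If $\log d>I_2$, both reference schemes satisfy $\mathcal E\le C/N$ and $\operatorname{Var}Z_{0,t}\le(1+C/N)^t-1$.

(b) If $I_1<\log d<I_2$, there is a unique $p_*\in(1,2)$ with $I_{p_*}=\log d$. Both reference schemes satisfy $\mathcal E=N^{1-p_*+o(1)}$, and every $d$-ary filter satisfies $\mathcal E\ge N^{1-p_*-o(1)}$.

(c) If $\log d<I_1$, every $d$-ary filter satisfies $\mathcal E\ge c$.

Part (a) proves the conjecture of [16] with the optimal threshold. Since $I_2\le\log\delta$, any $d>\delta$ suffices.

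*Example.* Let the $X_t$ be independent uniform digits. Each is observed correctly with probability $0.6$, and otherwise as a uniform wrong digit. Then $e^{I_1}\approx2.12$ and $e^{I_2}\approx3.78$. The optimal error does not tend to zero for $d=2$. It is about $N^{-0.49}$ for $d=3$, and of order $1/N$ for $d\ge4$. The condition of [16] for large random regular graphs requires $d\ge728$.

### Prescribed networks

For deterministic $\alpha_t$, put $\alpha_{s,t}=\alpha_{t-1}\cdots\alpha_s$ and
$$q_k=\sup_s\max_j\|\alpha_{s,s+k}e_j\|^2,$$
where $\|\cdot\|$ is the Euclidean norm and $e_j$ is a basis vector. This is the largest probability that two independent walks started together are together $k$ steps later.

Let $h_{s,t}$ be the density, with respect to $\pi_s$, of the law of $X_s$ given $Y_0,\dots,Y_{t-1}$. Call the model **informative** if $\operatorname{Var}_{\pi_s}(h_{s,t})\ge\sigma^2>0$ for all $s<t$. The example above is informative. Lower bounds need some such condition, since constant likelihoods require no communication.

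**Theorem 3.** Consider $\alpha$-SMC.

(a) If $\sum_{k=1}^{T-1}q_k\le1/(16\kappa^4)$ for some $T\ge1$, then $\mathcal E\le64\kappa^4\varepsilon^2q_T$.

(b) Suppose the model is informative, $\alpha_t=\alpha$, and $\|\alpha^ke_j\|$ does not depend on $j$. Then $\sum_{k=1}^Nq_k\le C(N\mathcal E)^3$, where $C=C(\delta,\varepsilon,\sigma)$.

Now place $M$ particles on each of the $m$ nodes of a vertex-transitive graph with random walk matrix $P$. That is, take $\alpha=P\otimes J_M$, where $J_M$ has all entries $1/M$.

**Corollary.** Let the model be informative.

(i) A family of vertex-transitive graphs has $\mathcal E=O(1/N)$ for some fixed $M$ if and only if $\sum_{k=1}^mP^{2k}(o,o)$ is bounded over the family. Here $o$ is any vertex.

(ii) On the torus $(\mathbb Z/n)^D$, let $G=m$ for $D=1$, $G=\log m$ for $D=2$, and $G=1$ for $D\ge3$. If $M\ge CG$, then $\mathcal E\le C/N$. Conversely, $\mathcal E=O(1/N)$ forces $M\ge cG$.

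The **local exchange filter** [1, 11] splits $\mathbb Z/N$ into $m$ consecutive groups $G_k$ of size $M$ and fixes a shift $1\le\theta<M$. It is $\alpha$-SMC with $\alpha^{ij}=1/M$ for $i\in G_k$ and $j\in G_k+\theta$.

**Theorem 4.** For every informative model, the local exchange filter satisfies
$$\mathcal E\asymp\frac1N+\frac1{\theta(M-\theta)},$$
with constants depending only on $\delta,\varepsilon,\sigma$. In particular, for fixed $M$ it does not converge uniformly in time as $m\to\infty$.

**Scope.** We do not treat equality at the thresholds, models violating (1), or algorithms that abandon (2), for example by discarding old weights.

## 3. Preliminaries

### The exact filter

For $0<p\le2$ let
$$Q^{(p)}_{s,t}f(x)=E\Big[f(X_t)\prod_{u=s}^{t-1}g_u(X_u)^p\,\Big|\,X_s=x\Big],\qquad Q_{s,t}=Q^{(1)}_{s,t}.$$
Then $\pi_sQ_{s,t}=\pi_t$ and $h_{s,t}=Q_{s,t}1$. By (1), any two values of $Q^{(p)}_{s,t}1$ have ratio at most $\delta^p\varepsilon$. Hence
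$$\kappa^{-1}\le h_{s,t}\le\kappa,\qquad \kappa^{-2}\le e^{-\Lambda_{s,t}(p)}Q^{(p)}_{s,t}1\le\kappa^2.\tag{3}$$
For $s<t$, both $\pi_t$ and the normalisation of $\pi_sQ^{(p)}_{s,t}$ are mixtures of the measures $K_t(x,\cdot)$. They are therefore within a factor $\varepsilon$ of each other, and
$$|\Lambda_{s,u}(p)-\Lambda_{s,t}(p)-\Lambda_{t,u}(p)|\le\log\varepsilon\qquad(s\le t\le u).\tag{4}$$

When the path law is tilted by $\prod_ug_u(X_u)^p$, the signal remains Markov, with kernels $P(x,dx')\propto K_u(x,dx')f(x')$ for some $f>0$. These satisfy $P(x,\cdot)\ge\varepsilon^{-2}P(x',\cdot)$, so they contract oscillations by the factor $\rho=1-\varepsilon^{-2}$. This has two consequences.

First, $Q_{s,t}\varphi/h_{s,t}$ results from applying $t-s$ such kernels to $\varphi$, and $\pi_t\varphi$ is an average of this function. Thus
$$|Q_{s,t}\varphi/h_{s,t}-\pi_t\varphi|\le2\rho^{t-s}\qquad(|\varphi|\le1).\tag{5}$$

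Second, $\Lambda_{s,t}''(p)$ is the tilted variance of $\sum_u\log g_u(X_u)$, and the covariance at lag $k$ is at most $\rho^k\log^2\delta$. So $0\le\Lambda_{s,t}''\le2C_0(t-s)$ with $C_0=\varepsilon^2\log^2\delta$. Since $D_p=\int_0^1\Lambda'(1+z(p-1))\,dz$,
$$0\le D_{p'}(s,t)-D_p(s,t)\le C_0(p'-p)(t-s)\qquad(p\le p').\tag{6}$$

### Basic estimates for $\alpha$-SMC

Here the matrices are deterministic; random ones are handled by conditioning. Write $R_t=\|w_t\|^2$ and let $\mathcal F_{-1}$ be trivial. Given $\mathcal F_{t-1}$, the vector $w_t$ is known and the $X_t^i$ are independent. For $t\ge1$,
$$w_t^i\,E[f(X_t^i)\mid\mathcal F_{t-1}]=\sum_j\alpha_{t-1}^{ij}w_{t-1}^j\,Q_{t-1,t}f(X_{t-1}^j)\big/\hat\pi_{t-1}(g_{t-1}).\tag{7}$$
Given a starting time $s$, define unnormalised weights $W_u=Z_{s,u}w_u$. They obey $W_{u+1}^i=\sum_j\alpha_u^{ij}W_u^jg_u(X_u^j)$. Coordinatewise,
$$W_{u+1}\le\delta\alpha_uW_u,\qquad w_{u+1}\le\delta\alpha_uw_u,\tag{8}$$
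and $\alpha_u$ is a contraction of $\ell^p$ for $p\ge1$.

By (7), $S_u=\sum_iW_u^ih_{u,t}(X_u^i)$ is a martingale for $s\le u\le t$. It satisfies
$$S_{t-1}=S_t=Z_{s,t},\qquad S_s\ge\kappa^{-1},\qquad\operatorname{Var}(S_u\mid\mathcal F_{u-1})\le\kappa^2\|W_u\|^2.\tag{9}$$
For $s=0$ it extends by $S_{-1}=1$. The ratio $S_u/S_{u-1}$ is at least $\kappa^{-2}$, with conditional mean $1$ and conditional variance at most $\kappa^4R_u$. Since $\log x\ge x-1-\kappa^4(x-1)^2$ for $x\ge\kappa^{-2}$,
$$E\log Z_{0,t}\ge-\kappa^8\sum_{u<t}ER_u.\tag{10}$$

The conditional law of $X_s^i$ dominates $\pi_s/\varepsilon$. For an informative model and $s<t$, it follows that
$$\operatorname{Var}(h_{s,t}(X_s^i)\mid\mathcal F_{s-1})\ge\sigma^2/\varepsilon,\qquad \mathrm{MSE}_s\ge c\,ER_s.\tag{11}$$
The second inequality comes from the first, with test function $h_{s,s+1}/\kappa$.

**Lemma 5.** Let $w$ be a probability vector. Let $(\xi_j,u_j)$ be independent pairs, where $\xi_j\in[\kappa^{-1},\kappa]$ and $u_j$ is a Euclidean vector with $\|u_j\|\le r$. Put
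$$\nu=\frac{\sum w_j\xi_ju_j}{\sum w_j\xi_j},\qquad\bar\nu=\frac{\sum w_jE[\xi_ju_j]}{\sum w_jE\xi_j}.$$
Then $\|E\nu-\bar\nu\|\le2\kappa^4r\|w\|^2$ and $E\|\nu\|^2\le\|\bar\nu\|^2+8\kappa^4r^2\|w\|^2$.

*Proof.* Write $\nu-\bar\nu=U/S$, where $U=\sum w_j\xi_j(u_j-\bar\nu)$ and $S=\sum w_j\xi_j\ge\kappa^{-1}$. We have $\|\bar\nu\|\le r$ and $EU=0$. Independence gives $E\|U\|^2\le4\kappa^2r^2\|w\|^2$ and $\operatorname{Var}S\le\kappa^2\|w\|^2$.

Cauchy–Schwarz applied to $E\nu-\bar\nu=E[U(1/S-1/ES)]$ gives the first bound. Also $E\|\nu-\bar\nu\|^2\le4\kappa^4r^2\|w\|^2$. Expanding $\|\nu\|^2$ about $\bar\nu$ gives the second. ∎

We apply the lemma along an interpolation of the kind used in [8]. Fix $t$, and for $0\le s\le t$ put
$$\nu_s=\frac{\sum_jw_s^jh_{s,t}(X_s^j)u_s^j}{\sum_jw_s^jh_{s,t}(X_s^j)},\tag{12}$$
with one of two choices:
$$\text{(I)}\quad u_s^j=(Q_{s,t}\varphi/h_{s,t})(X_s^j)-\pi_t\varphi,\qquad\qquad\text{(II)}\quad u_s^j=\alpha_{s,t}e_j.$$
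Lemma 5 applies to $\nu_s$ conditionally on $\mathcal F_{s-1}$. In both cases (7) gives $\bar\nu=\nu_{s-1}$. Here $\nu_{-1}$ is $0$ in case (I) and the uniform probability vector in case (II).

In case (I), $\nu_t=\hat\pi_t\varphi-\pi_t\varphi$. Using (5), we get a form of the effective sample size bound of [17]:
$$\mathrm{MSE}_t\le32\kappa^4\sum_{s\le t}\rho^{2(t-s)}ER_s\le32\kappa^4\varepsilon^2\sup_sER_s.\tag{13}$$

## 4. Lower bounds for all $d$-ary filters

For a given $p$, write
$$V_t=\sum_i(w_t^i)^p,\qquad\Gamma_{s,t}=d^{(1-p)(t-s)}e^{\Lambda_{s,t}(p)}.$$
The quantity $V_t$ always lies between $1$ and $N^{1-p}$.

**Lemma 6.** For every $d$-ary filter, $E[Z_{s,t}^pV_t\mid\mathcal F_s]$ is at least $\kappa^{-2}\Gamma_{s,t}V_s$ if $1<p\le2$, and at most $\kappa^2\Gamma_{s,t}V_s$ if $0<p<1$.

*Proof.* Let $p>1$. Since $j$ has at most $d$ offspring,
$$\sum_{a(i)=j}(w_{u+1}^i)^p\ge d^{1-p}\Big(\sum_{a(i)=j}w_{u+1}^i\Big)^p.$$
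By Jensen's inequality and (2), for $f\ge0$,
$$E\Big[Z_{s,u+1}^p\sum_i(w_{u+1}^i)^pf(X_{u+1}^i)\,\Big|\,\mathcal F_u\Big]\ge d^{1-p}Z_{s,u}^p\sum_j(w_u^j)^p\,Q^{(p)}_{u,u+1}f(X_u^j).$$
Iterate and use (3). For $p<1$ both displayed inequalities reverse. ∎

**Proposition 7.** Consider any $d$-ary filter.

(a) If $1<p\le2$ and $I_p>\log d$, then $\mathcal E\ge cN^{1-p}$.

(b) For $0<x<1$ and $n=t-s$,
$$-\delta^2\sum_{u=s}^{t-1}\sqrt{\mathrm{MSE}_u}\le E\log Z_{s,t}\le\frac{2\log\kappa+x\{\log N+n\log d-D_1(s,t)+C_0xn\}}{1-x}.$$

*Proof.* (a) Fix $L$ with $L(p-1)(I_p-\log d)>\log(5\kappa^2\varepsilon)$. If $Z_{s,s+L}>2$, one of its $L$ factors exceeds $2^{1/L}$. Chebyshev's inequality therefore gives $P(Z_{s,s+L}>2)\le C_L\mathcal E$. Since $Z_{s,s+L}\le\delta^L$ and $V\le1$, Lemma 6 gives
$$\kappa^{-2}\Gamma_{s,s+L}EV_s\le4EV_{s+L}+\delta^{2L}C_L\mathcal E.$$

Suppose that $\delta^{2L}C_L\mathcal E\le N^{1-p}$. Then the right side is at most $5EV_{s+L}$ for every $s$. Iterating over $r$ blocks and using (4),
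$$1\ge EV_{s+rL}\ge N^{1-p}(5\kappa^2\varepsilon)^{-r}\,\Gamma_{s,s+rL}\qquad\text{for all }s,r.$$
Extending a window by one step changes $\Lambda$ by at most $p\log\delta$. So the limsup defining $I_p$ is attained along multiples of $L$. By the choice of $L$, the right side is unbounded, which is a contradiction.

(b) On $[\delta^{-1},\infty)$ we have $\log y\ge-\delta|y-1|$. Also $E|\hat\pi_u(g_u)-1|\le\delta\sqrt{\mathrm{MSE}_u}$. These give the left inequality.

For the right one, take $p=1-x$, so that $1\le V\le N^x$. Jensen's inequality and Lemma 6 give
$$pE\log Z_{s,t}\le\log E[Z_{s,t}^pV_t]\le2\log\kappa+x\{\log N+n\log d-D_p(s,t)\}.$$
Now apply (6). ∎

## 5. Upper bounds for the reference schemes

### Two properties of the networks

Call $(t-1,j)$ a *parent* of $(t,i)$ if $\alpha_{t-1}^{ij}>0$. Given a starting time $s$, call $(t,i)$ *clean* if its $d^{t-s}$ backward paths end at distinct sites at time $s$. The parents of a clean node are clean, and their backward cones are disjoint.

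**Lemma 8.** For both reference schemes there are $C$ and $\lambda<1$ such that:

* **(N1)** $E\|\alpha_{0,k}v\|^2\le C\lambda^k\|v\|^2$ whenever $\sum_iv_i=0$.
* **(N2)** For each $L$, with starting time $0$,
$$\tau_N(L):=\max_jE\sum_{i:\,(L,i)\text{ not clean}}\alpha_{0,L}^{ij}\longrightarrow0\qquad(N\to\infty).$$

*Proof for (R).* Each coordinate of $A\Pi_t^{-1}v$ is the mean of $d$ coordinates of $v$ sampled without replacement. Hence $E\|\alpha_tv\|^2\le\|v\|^2/d$, and (N1) follows by independence.

By permutation symmetry, the expectation in (N2) does not depend on $j$. Averaging over $j$ shows that it equals the probability that $(L,1)$ is not clean. Expose the matrices backwards in time. Two given distinct sites share a parent with probability at most $d^2/(N-1)$. Thus $\tau_N(L)\le Ld^{2L+2}/(N-1)$.

*Proof for (F).* Every node at time $L$ is clean once the girth exceeds $2L+2$, which gives (N2).

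Let $P$ be the orthogonal projection onto functions of the head of an edge, and let $S$ reverse edges. Then $\alpha=ST$, where $T=P-(\mathrm{Id}-P)/d$, and
$$\|Tu\|^2=\|u\|^2-(1-d^{-2})\|u-Pu\|^2.$$
Let $v$ be a mean-zero unit vector and write $\|\alpha^2v\|=\|TSTv\|=1-\eta$. By the last display, each $T$ can be replaced by $P$ with error $O(\sqrt\eta)$. The operator $PSP$ acts as the random walk on the graph. So $1-\eta\le\lambda_0+O(\sqrt\eta)$, and $\eta$ is bounded below. This gives (N1). ∎

### A time-uniform moment bound

In the next proposition the data may be random. Let $\mathcal G_s=\sigma(Y_0,\dots,Y_{s-1})$, and include $\mathcal G_s$ and $\alpha_0,\dots,\alpha_{s-1}$ in $\mathcal F_s$. Given $\mathcal G_s$, the whole data sequence $Y$ is independent of $\mathcal F_s$.

**Proposition 9.** Let $1<p\le2$ and $0<b\le1$. Suppose that for some $\lambda<1$,
$$E[\Gamma_{s,t}^b\mid\mathcal G_s]\le C\lambda^{t-s}\qquad\text{for all }s\le t.\tag{14}$$
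Then both reference schemes satisfy $\sup_tEV_t^b\le C\omega$, where $\omega=N^{-(p-1)b}$.

*Proof.* We may assume that $N$ is large, and we enlarge $\lambda<1$ when convenient. We first show contraction for unnormalised weights over a window of fixed length. We then show that normalisation preserves the contraction when $V$ is small, and that $V$ escapes from large values with probability bounded below.

**Step 1: unnormalised weights.** Start the weights $W$ at time $s$, and put $H_{s,L}=E[\|W_{s+L}\|_p^p\mid\mathcal F_s,Y]$. We claim that for every $\gamma>0$, all $L\ge L(\gamma)$, all $N\ge N(\gamma,L)$ and all $s$,
$$E[H_{s,L}^b\mid\mathcal F_s]\le\gamma V_s^b+C\omega.\tag{15}$$

Write $E'$ for expectation given $\mathcal F_s$, $Y$ and all the matrices. For $s\le t\le s+L$ define
$$f_t=d^{(1-p)(s+L-t)}Q^{(p)}_{t,s+L}1,\qquad\mu_t^i=E'[(W_t^i)^pf_t(X_t^i)].$$
Then $f_t=d^{1-p}g_t^pK_{t+1}f_{t+1}$, and $f_t\le\kappa^2\Gamma_{t,s+L}$ by (3).

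Each pair $(W_t^j,X_t^j)$ is a function of the pairs at its parents and of its own random seed. So the pairs at the parents of a clean node $(t+1,i)$ are independent under $E'$. For these parents put $U_j=W_t^jg_t(X_t^j)/d$. Then $W_{t+1}^i=\sum_jU_j$, and ancestor $j$ is chosen with probability $U_j/W_{t+1}^i$. Hence
$$\mu_{t+1}^i=\sum_jE'\Big[\Big(\sum_lU_l\Big)^{p-1}U_j\,K_{t+1}f_{t+1}(X_t^j)\Big].$$
Use $(\sum_lU_l)^{p-1}\le U_j^{p-1}+(\sum_{l\ne j}U_l)^{p-1}$. Applying independence and Jensen's inequality to the second term gives
$$\mu_{t+1}^i\le\sum_j\alpha_t^{ij}\mu_t^j+\|f_{t+1}\|_\infty\,(E'W_{t+1}^i)^p.$$
Iterating (7) and using (3), we have $E'W_t\le\kappa\,\alpha_{s,t}w_s$. Now sum over clean nodes and iterate, recalling that the columns of $\alpha_t$ sum to one:
$$\sum_{i\text{ clean}}E'(W_{s+L}^i)^p\le\kappa^4\sum_{k=0}^L\Gamma_{s+k,s+L}\|\alpha_{s,s+k}w_s\|_p^p.$$
For the other nodes, (8) and convexity give $(W_{s+L}^i)^p\le\delta^{2L}\sum_j\alpha_{s,s+L}^{ij}(w_s^j)^p$.

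Next average over the matrices. Consider $v\mapsto(\alpha_{s,s+k}-J_N)v$ as a map from $\ell^p$ to $L^p(\text{probability}\times\text{counting measure})$. Its norm is at most $2$ for $p=1$, and at most $(C\lambda^k)^{1/2}$ for $p=2$ by (N1). By the Riesz–Thorin theorem, its norm decays geometrically in $k$ for each $p\in(1,2]$. Since $\|J_Nw_s\|_p^p=N^{1-p}$, we obtain
$$H_{s,L}\le C\sum_{k=0}^L\Gamma_{s+k,s+L}\,(\lambda^kV_s+N^{1-p})+\delta^{2L}\tau_N(L)V_s.$$
Subadditivity of $x\mapsto x^b$ and (14) now give
$$E[H_{s,L}^b\mid\mathcal F_s]\le\big\{C(L+1)\lambda^{bL}+(\delta^{2L}\tau_N(L))^b\big\}V_s^b+C\omega.$$
By (N2), this proves (15).

**Step 2: contraction when $V_s$ is small.** Fix $L$ such that (15) holds with $\gamma=1/(16\kappa^2)$. Let $Z=Z_{s,s+L}$. By (8), (9) and $R_s\le V_s$,
$$E'Z\ge\kappa^{-1},\qquad\operatorname{Var}'Z\le\kappa^2L\delta^{2L}V_s.$$
So $Z<1/(2\kappa)$ has conditional probability at most $C_LV_s$. On that event we use $V_{s+L}\le\delta^{2L}V_s$, which follows from (8). Off it, $V_{s+L}\le4\kappa^2\|W_{s+L}\|_p^p$. Jensen's inequality and (15) give
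$$E[V_{s+L}^b\mid\mathcal F_s]\le\tfrac14V_s^b+C_LV_s^{1+b}+C\omega.$$
Hence there is $\eta\in(0,1)$, independent of $N$ and $s$, such that
$$E[V_{s+L}^b\mid\mathcal F_s]\le\tfrac12V_s^b+C\omega\qquad\text{on }\{V_s^b\le\eta\}.\tag{16}$$

**Step 3: escape from any state.** Choose $\gamma'$ with $(8\gamma'/\eta)^{1/(pb)}\le1/(2\kappa)$. Choose a multiple $L'=rL$ for which (15) holds with $\gamma'$. For large $N$ we have $E[H_{s,L'}^b\mid\mathcal F_s]\le2\gamma'$. So the event $\{H_{s,L'}^b\le4\gamma'\}$ has probability at least $1/2$ given $\mathcal F_s$.

Now let $Z=Z_{s,s+L'}$, and note that $ZV_{s+L'}^{1/p}=\|W_{s+L'}\|_p$. On the event just described,
$$E\big[Z\,\mathbf 1\{V_{s+L'}^b>\eta/2\}\mid\mathcal F_s,Y\big]\le(2/\eta)^{1/(pb)}H_{s,L'}^{1/p}\le\frac1{2\kappa}.$$
But $E[Z\mid\mathcal F_s,Y]\ge1/\kappa$ and $Z\le\delta^{L'}$. Therefore
$$P(V_{s+L'}^b\le\eta/2\mid\mathcal F_s)\ge\delta^{-L'}/(4\kappa)=:2c_1.\tag{17}$$

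**Step 4: a global drift inequality.** Put $\bar V_t=\min(V_t^b,\eta)$. From every state,
$$E[\bar V_{s+L}\mid\mathcal F_s]\le\bar V_s+C\omega.$$
This follows from (16) if $V_s^b\le\eta$, and is trivial otherwise.

If $V_s^b\le\eta$, apply (16) on the first block and the last display on the remaining $r-1$ blocks. If $V_s^b>\eta$, apply (17). In both cases,
$$E[\bar V_{s+L'}\mid\mathcal F_s]\le(1-c_1)\bar V_s+rC\omega.$$
For $t<L'$, (8) gives $\bar V_t\le\delta^{2L'}\omega$. Hence $\sup_tE\bar V_t\le C\omega$. Since $V_t^b\le\bar V_t/\eta$, the proof is complete. ∎

## 6. Proofs of Theorems 1 and 2

**Proof of Theorem 2.** If $1<p\le2$ and $I_p<\log d$, then (14) holds with $b=1$. Since $R_t\le V_t$, Proposition 9 and (13) give $\mathcal E\le CN^{1-p}$ for the reference schemes.

(a) Taking $p=2$ gives the error bound. For the likelihood, put $z_t=EZ_{0,t}^2\ge1$ and $x_t=E[Z_{0,t}^2R_t]$. Take (15) with $p=2$, $b=1$, $\gamma=1/2$, and multiply by $Z_{0,s}^2$. This gives $x_{s+L}\le x_s/2+Cz_s/N$. Also $x_s\le C/N$ for $s<L$. Summing, we get $\sum_{s<t}x_s\le(C/N)\sum_{s<t}z_s$. By (9), $EZ_{0,t}=1$ and
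$$z_t\le1+\kappa^2\sum_{s<t}x_s\le1+\frac CN\sum_{s<t}z_s.$$
Induction gives $z_t\le(1+C/N)^t$.

(b) By (6), $I_p$ is continuous in $p$. The function $(p-1)(I_p-\log d)$ is convex on $[1,2]$, being a limsup of suprema of convex functions. It vanishes at $1$, is negative just to the right of $1$, and is positive at $2$. So it has exactly one zero $p_*$ in $(1,2)$, and it changes sign there. Let $p\uparrow p_*$ in the upper bound and $p\downarrow p_*$ in Proposition 7(a).

(c) Put $\Delta=I_1-\log d$ and choose $x\in(0,1)$ with $C_0x\le\Delta/2$. Apply Proposition 7(b) along windows with $n\to\infty$ and $D_1/n\to I_1$. This gives $\delta^2\sqrt{\mathcal E}\ge x\Delta/2$. ∎

**Proof of Theorem 1.** Fix $1<p\le2$, and write $g(x,y)$ for the unscaled observation density. Then $\Lambda_{s,s+n}(p)=F_n(\pi_s;Y_{s:s+n-1})$, where
$$F_n(\mu;y)=\log E_\mu\prod_{k<n}g(X_k,y_k)^p-p\log E_\mu\prod_{k<n}g(X_k,y_k).$$
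By (1), changing $\mu$, or changing a single $y_k$, changes $F_n$ by at most $4\log\kappa$.

Given $\mathcal G_s$, the future is a copy of the model started from $\pi_s$. Couple it with a copy started from $\pi_0$. By (1), the signals can be made to coalesce with probability at least $1/\varepsilon$ at each step, and to share their observations afterwards. The expected number of differing observations is then at most $\varepsilon$. Consequently
$$\big|E[\Lambda_{s,s+n}(p)\mid\mathcal G_s]-E\Lambda_{0,n}(p)\big|\le C.\tag{18}$$

By (4) and (18), the sequence $E\Lambda_{0,n}(p)$ is additive up to a bounded error. So $\bar I_p=\lim_nED_p(0,n)/n$ exists. By (6), $ED_1(0,n)/n$ converges to $\lim_{p\downarrow1}\bar I_p$. Since $ED_1(0,n)=I(X_{0:n-1};Y_{0:n-1})$, this limit is $I$.

(a) Choose $p>1$ with $\bar I_p<\log d$. By (18), there is an $L$ such that $\zeta_s=\log(\varepsilon\Gamma_{s,s+L})$ satisfies $E[\zeta_s\mid\mathcal G_s]\le-1$ for all $s$. The $\zeta_s$ are uniformly bounded, so $E[e^{b\zeta_s}\mid\mathcal G_s]\le1-b/2$ for some small $b>0$. Each $\zeta_s$ is $\mathcal G_{s+L}$-measurable. Multiplying over consecutive blocks and using (4) therefore gives (14). Since $R_t\le V_t^b$, the claim follows from Proposition 9 and the first inequality in (13).

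(b) Apply Proposition 7(b) on $[0,n)$ conditionally on the data, with $C_0x\le(I-\log d)/2$. Average over the data, divide by $n$, and let $n\to\infty$. Jensen's inequality converts the bound on the average of $\sqrt{\mathrm{MSE}_t}$ into one on the average of $\mathrm{MSE}_t$. ∎

## 7. Prescribed networks

We now use the interpolation (12) with choice (II). Then $\nu_{t-1}=w_t$ and $\|u_s^j\|^2\le q_{t-s}$.

**Proof of Theorem 3(a).** For $t\ge T$, convexity gives $\|\nu_{t-T}\|^2\le q_T$. For $t<T$ we start instead from $\|\nu_{-1}\|^2=1/N\le q_T$. Applying Lemma 5 at each later step up to $t-1$,
$$ER_t\le q_T+8\kappa^4\sum_{k=1}^{\min(t,T-1)}q_k\,ER_{t-k}\le q_T+\tfrac12\sup_sER_s.$$
Since $R_s\le1$, the supremum is finite, and so it is at most $2q_T$. Apply (13). ∎

**Proof of Theorem 3(b).** Put $a=2\kappa^4\sup_sER_s$. By (11), $1/N\le a\le C\mathcal E$. The function $\psi(v)=(a+\|v\|^2)^{1/2}$ is convex and $1$-Lipschitz. On the ball $\|v\|^2\le a$, its Hessian is at least $(8a)^{-1/2}\,\mathrm{Id}$.

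Take $t=N$ in (12). For $0\le s<N$, put $k=N-s$ and $\Delta_s=\nu_s-\nu_{s-1}$. Lemma 5 gives
$$E\big\|E[\Delta_s\mid\mathcal F_{s-1}]\big\|\le a\sqrt{q_k}.$$

The event $\Omega_s=\{\kappa^4R_s\le a\}$ belongs to $\mathcal F_{s-1}$ and has probability at least $1/2$. Each of $\nu_s$ and $\nu_{s-1}$ is $\alpha^k$ applied to a probability vector dominated by $\kappa^2w_s$. So on $\Omega_s$ both lie in the ball above.

If also $q_k\ge4a$, then $\|\alpha^ke_j-\nu_{s-1}\|^2\ge q_k/4$ for every $j$. Use the representation $\Delta_s=U/S$ from Lemma 5, together with $S\le\kappa$ and (11). On $\Omega_s$,
$$E[\|\Delta_s\|^2\mid\mathcal F_{s-1}]\ge\frac{\sigma^2}{\kappa^2\varepsilon}\sum_j(w_s^j)^2\|\alpha^ke_j-\nu_{s-1}\|^2\ge\frac{cq_k}N.$$
We use the Hessian bound in this case, and convexity alone in all other cases. This gives
$$E\psi(\nu_s)-E\psi(\nu_{s-1})\ge\frac{c\,(q_k-4a)}{N\sqrt a}-a\sqrt{q_k}.$$

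Let $\Sigma=\sum_{k=1}^Nq_k$. Sum over $s$, using $E\psi(\nu_{N-1})=E\psi(w_N)\le\sqrt{2a}$ and $\sum_k\sqrt{q_k}\le\sqrt{N\Sigma}$. We obtain
$$c\,(\Sigma-4aN)\le\sqrt2\,aN+(aN)^{3/2}\sqrt\Sigma.$$
Since $aN\ge1$, it follows that $\Sigma\le C(aN)^3$. ∎

**Proof of the Corollary.** Here $q_k=P^{2k}(o,o)/M$ for $k\ge1$, and this is nonincreasing in $k$.

(i) If the sums are at most $B$, then $q_m\le B/N$. Theorem 3(a) applies with $T=m$ once $M\ge16\kappa^4B$. The converse is Theorem 3(b).

(ii) The standard heat kernel bounds on the torus are
$$ck^{-D/2}\le P^{2k}(o,o)\le C(k^{-D/2}+1/m).$$
With $T=n^2$ we get $\sum_{k<T}q_k\le CG/M$ and $q_T\le C/N$, so Theorem 3(a) applies. Conversely, $\sum_{k\le N}q_k$ is at least $c\sqrt{m/M}$ for $D=1$, and at least $c(\log m)/M$ for $D=2$. Apply Theorem 3(b). For $D\ge3$ the converse is trivial. ∎

## 8. The local exchange filter: proof of Theorem 4

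Put $v=\theta/M$ and $\chi=v(1-v)$. Then $M^2\chi=\theta(M-\theta)$ and $M\chi\ge1/2$. Constants in this section depend only on $\delta,\varepsilon,\sigma$.

**Upper bound.** The probability vector $\alpha^ke_j$ is uniform within groups. Up to a shift and a sign, its group index is $\mathrm{Binomial}(k-1,v)$ modulo $m$. This binomial law is unimodal, with largest atom at most $C(k\chi)^{-1/2}$. Hence
$$q_k\le\max_{i,j}(\alpha^k)^{ij}\le\frac1N+\frac C{M\sqrt{k\chi}}.$$
Theorem 3(a) applies with $T=\lceil c\min(N,M^2\chi)\rceil$ for small $c$. It gives $\mathcal E\le C/\min(N,M^2\chi)$.

**Lower bound.** By (11), $\mathcal E\ge c\sup_tER_t\ge c/N$. It remains to prove that $\sup_tER_t\ge c/(M^2\chi)$. We do this by showing that $EZ_{0,T}^{1/2}$ decays exponentially, at a rate independent of $m$.

Fix $T$ and start the weights $W$ at time $0$. For $0\le t\le T$ define
$$b_t(k)=\sum_{i\in G_k}W_t^i\,E[h_{t,T}(X_t^i)\mid\mathcal F_{t-1}],$$
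extended periodically to $k\in\mathbb Z$. By (7), for $t<T$,
$$b_{t+1}(k)=\sum_{j\in G_k+\theta}W_t^jh_{t,T}(X_t^j).\tag{19}$$
All particles in a group have the same weight and the same conditional law. Therefore
$$E[b_{t+1}(k)\mid\mathcal F_{t-1}]=(1-v)b_t(k)+v\,b_t(k+1).\tag{20}$$

Let $\phi=1/\cosh$, which satisfies $|\phi'|\le\phi$ and $\phi''\le\phi$. For a scale $\ell\ge1$ and $z\in\mathbb R$, put
$$B_t(z)=\sum_{k\in\mathbb Z}\phi\Big(\frac{k+vt-z}\ell\Big)b_t(k),\qquad A_t(z)=\sum_{k:\,|k+vt-z|\le\ell}b_t(k),\qquad\Phi_t=\int_0^mB_t(z)^{1/2}dz.$$
Both $A_t$ and $B_t$ have period $m$. We need three estimates for one step.

* *Mean.* By (20), the argument of $\phi$ moves by $v/\ell$ with weight $1-v$, and by $(v-1)/\ell$ with weight $v$. This increment has mean zero and variance $\chi/\ell^2$. Taylor's formula gives $E[B_{t+1}\mid\mathcal F_{t-1}]\le(1+2\chi/\ell^2)B_t$.
* *Size.* By (3) and $|\phi'|\le\phi$, we have $B_{t+1}\le e\kappa^2B_t$.
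* *Variance.* By (19), $B_{t+1}(z)=\sum_jc_jW_t^jh_{t,T}(X_t^j)$ with deterministic $c_j\ge0$. The groups counted in $A_t(z)$ contain at most $3M\ell$ sites. Over those sites, $\sum c_jW_t^j\ge\phi(2)A_t(z)/\kappa$. By (11) and Cauchy–Schwarz, $\operatorname{Var}(B_{t+1}\mid\mathcal F_{t-1})\ge cA_t^2/(M\ell)$.

On $(0,x_0]$ the square root has second derivative at most $-x_0^{-3/2}/4$. The three estimates therefore give
$$E[B_{t+1}^{1/2}\mid\mathcal F_{t-1}]\le\Big(1+\frac\chi{\ell^2}\Big)B_t^{1/2}-\frac c{M\ell}\,\frac{A_t^2}{B_t^{3/2}}.\tag{21}$$

We have $B_t(z)\le C\sum_{r\in\mathbb Z}e^{-|r|}A_t(z+r\ell)$. Take square roots and integrate over a period. Subadditivity of the square root, followed by Hölder's inequality, gives
$$\Phi_t\le C\int_0^mA_t^{1/2}\le C\Big(\int_0^m\frac{A_t^2}{B_t^{3/2}}\Big)^{1/4}\Phi_t^{3/4}.$$
Thus $\int_0^mA_t^2B_t^{-3/2}\ge c\,\Phi_t$. Integrating (21), we find $c_2\in(0,1]$ such that
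$$E\Phi_{t+1}\le\Big(1+\frac\chi{\ell^2}-\frac{c_2}{M\ell}\Big)E\Phi_t.$$
Choose $\ell=2M\chi/c_2\ge1$. The factor on the right becomes $1-\chi/\ell^2$.

Since $b_0(k)=1/m$, the number $\Phi_0$ does not depend on $T$. Also $B_T(z)\ge\phi(1)b_T(k)$ on the unit interval centred at $k+vT$. Hence
$$Z_{0,T}^{1/2}\le\sum_{k=1}^mb_T(k)^{1/2}\le C\Phi_T.$$
By (10) and Jensen's inequality,
$$-\kappa^8T\sup_tER_t\le E\log Z_{0,T}\le2\log EZ_{0,T}^{1/2}\le2\log(C\Phi_0)-\frac{2T\chi}{\ell^2}.$$
Letting $T\to\infty$ gives $\sup_tER_t\ge2\chi/(\kappa^8\ell^2)\ge c/(M^2\chi)$. ∎
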